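\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\nod}{\mathcal N}
\newcommand{\cns}{c_{\mathrm{NS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Components of random lemniscates]{Error term and Gaussian fluctuations for the number of components of random lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

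\begin{abstract}
Kabluchko and Wigman proved that the expected number of components of the Lerario--Lundberg random lemniscate of degree $n$ is asymptotic to a constant multiple of $n$. We show that the error in this law is $O(n^{5/13+\eps})$, that the variance is asymptotic to $\sigma^2n$ with $\sigma>0$, and that a central limit theorem holds at the rate $n^{-1/2+\eps}$, whose exponent is optimal. In particular, the number of components is asymptotically Gaussian around its leading term. The main difficulty is to control large components of a self-dual percolation model for which no positive association is available.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random lemniscates}

Take independent standard complex Gaussian variables $\xi_k,\eta_k$, $k\ge0$, and form the polynomials
\[
p_n(z)=\sum_{k=0}^n\xi_k\sqrt{\binom nk}z^k,\qquad q_n(z)=\sum_{k=0}^n\eta_k\sqrt{\binom nk}z^k .
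\]
The \emph{random lemniscate} of Lerario and Lundberg~\cite{LL} is the curve
\[
\Gamma_n=\{z\in\C\cup\{\infty\}:|p_n(z)/q_n(z)|=1\}.
\]
Its law is invariant under rotations of the Riemann sphere. Almost surely it is a disjoint union of smooth ovals. Their number $\nod(\Gamma_n)$ is at most $n$, since $p_n/q_n$ maps each oval onto the unit circle.

\subsection{Background and statement of the main results}

It was shown in~\cite{LL} that $\E[\nod(\Gamma_n)]$ is of order $n$. Adapting the method of Nazarov and Sodin~\cite{NS09,NS16}, Kabluchko and Wigman~\cite{KW} proved that
\begin{equation}\label{eq:KW}
\E[\nod(\Gamma_n)]=\pi\cns n+o(n),
\end{equation}
where $\cns>0$ is the density of components of the lemniscate of a quotient of two independent Gaussian entire functions. We know of no earlier rate in~\eqref{eq:KW} and no result on the fluctuations of $\nod(\Gamma_n)$; see~\cite{GRS} for a recent account of this and other models of lemniscates.

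More is known for stationary Gaussian fields in Euclidean space. Beliaev, McAuley and Muirhead~\cite{BMM} proved a central limit theorem for the number of components in a large box, centred at its expectation. McAuley~\cite{McA} made it quantitative. In the plane his Kolmogorov rate is $(\text{area})^{-1/10}$, up to a logarithm, at non-critical levels. At the critical level it is an unspecified power, under a hypothesis on the decay of arm probabilities. These results do not cover $\Gamma_n$, which is the nodal set of a non-Gaussian field on a curved surface and is self-dual under the exchange of $p_n$ and $q_n$.

Our first theorem brings the error in~\eqref{eq:KW} below $\sqrt n$.

\begin{theorem}\label{thm:mean}
For every $\eps>0$,
\[
\E[\nod(\Gamma_n)]=\pi\cns n+O_\eps(n^{5/13+\eps}).
\]
\end{theorem}

The second theorem describes the fluctuations. Let $\Phi$ be the standard normal distribution function.

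\begin{theorem}\label{thm:clt}
There are constants $\sigma,c>0$ such that, for all $\eps,A>0$ and all large $n$,
\begin{gather}
\Var\nod(\Gamma_n)=\sigma^2n+O_\eps(n^{7/8+\eps}),\label{eq:var}\\
cn^{-1/2}\le\sup_{t\in\R}\left|\P\left[\frac{\nod(\Gamma_n)-\E[\nod(\Gamma_n)]}{\sqrt{\Var\nod(\Gamma_n)}}\le t\right]-\Phi(t)\right|\le n^{-1/2+\eps},\label{eq:BE}\\
\P\big[|\nod(\Gamma_n)-\pi\cns n|>n^{1/2+\eps}\big]\le n^{-A}.\label{eq:conc}
\end{gather}
\end{theorem}

By~\eqref{eq:conc}, $\nod(\Gamma_n)/n\to\pi\cns$ almost surely. Since $5/13<1/2$, the two theorems combine into the following refinement of~\eqref{eq:KW}.

\begin{corollary}
For every $\eps>0$,
\[
\sup_{t\in\R}\left|\P\left[\frac{\nod(\Gamma_n)-\pi\cns n}{\sigma\sqrt n}\le t\right]-\Phi(t)\right|=O_\eps(n^{-3/26+\eps}).
\]
\end{corollary}

We do not claim that the exponents $5/13$ and $7/8$ are optimal. The analogy with critical percolation suggests that the error in Theorem~\ref{thm:mean} is logarithmic, and we have not been able to prove this. We use~\eqref{eq:KW} only to identify the leading constant.

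\subsection{Outline of the paper}

We first fix the notation and state the two estimates on which the proofs rest.

\subsubsection{Conventions}
Throughout, $n$ is large, $\Lambda=(\log n)^2$, and $C,c$ are positive absolute constants. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $a\lesssim b$ if $a\le n^{o(1)}b$ with a deterministic $o(1)$.

All these bounds are uniform in auxiliary points and radii, so polynomially many events holding w.o.p.\ may be intersected. If two variables with polynomially bounded moments w.o.p.\ differ by a negligible amount, we interchange them in means and covariances without comment.

\subsubsection{The rescaled model}
Put $a_{n,k}=\binom nk^{1/2}n^{-k/2}\le(k!)^{-1/2}$. Let $\cH$ be the space of polynomials of degree at most $n$, with orthonormal basis $a_{n,k}z^k$. Then
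\[
f=(p,q)=\big(p_n(\cdot/\sqrt n),\,q_n(\cdot/\sqrt n)\big)
\]
is a standard Gaussian vector in $\cH^2$, whose density we call $\varphi$. The metric $|dz|/(1+|z|^2/n)$ turns $\C\cup\{\infty\}$ into a round sphere $S_n$ of area $\pi n$. We write $\rho$ for the distance, $B(x;r)$ for open caps and $dx$ for the area element.

For $h\in\cH$ let $\hat h(z)=(1+|z|^2/n)^{-n/2}h(z)$, and set
\[
F=(F_1,F_2)=(\hat p,\hat q),\quad H=|F_1|^2-|F_2|^2,\quad \Psi=p/q,\quad \Gamma=\{H=0\}.
\]
The number of components of $\Gamma$ is $N=N_n=\nod(\Gamma_n)$. The group $SU(2)$ acts unitarily and irreducibly on $\cH$, and moves $|\hat h|$ by rotations of $S_n$. Thus any point may be moved to $0$. We have $\hat h(y)=\langle h,e_y\rangle$ for unit vectors $e_y$, and
\begin{equation}\label{eq:kernel}
|\langle e_x,e_y\rangle|=\cos^n\frac{\rho(x,y)}{\sqrt n}\le e^{-\rho(x,y)^2/2},\qquad \frac{n+1}{\pi n}\int_{S_n}\langle h,e_y\rangle e_y\,dy=h.
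\end{equation}

\subsubsection{Estimates for large components}
The first estimate says that only a few strands of $\Gamma$ cross any annulus.

\begin{proposition}\label{prop:cross}
W.o.p., for all $x\in S_n$ and $r\ge1$, every family of disjoint connected subsets of $\Gamma$, each of diameter at least $r$ and meeting $B(x;100r)$, has $\lesssim1$ members.
\end{proposition}

Such bounds are classically derived from box-crossing estimates and the BK inequality; compare~\cite{AB}. Box-crossing theory relies on positive association, which we do not have (see~\cite{MRV} for weaker substitutes). Instead we apply Reimer's inequality~\cite{Rei} to a crossing event controlled by symmetry alone. We then glue with the help of much smaller annuli, a device borrowed from Tassion~\cite{Tas}.

\subsubsection{Estimates for nodes}
Call $f$ \emph{singular} if $H$ and $\nabla H$ have a common zero. Let $\Sigma\subset\cH^2$ consist of the pairs for which there is exactly one such zero $y$, with $F(y)\ne0$ and $\Psi''(y)\ne0$ in a local coordinate. We call $y$ the \emph{node}. The component of $\Gamma$ through $y$ is a figure eight, and $\lambda$ denotes the smaller of the diameters of its two lobes. The set $\Sigma$ is a real hypersurface. Let $\mu$ be its surface measure multiplied by $\varphi$.

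\begin{proposition}\label{prop:four}
For every unit cap $B$ and $1\le r\le n^{1/3}$,
\[
\mu\{y\in B,\ \lambda>r\}\lesssim r^{-3/4}.
\]
\end{proposition}

This is a four-arm estimate. Bounding pivotal points by the derivative of a cluster count goes back to Aizenman, Kesten and Newman~\cite{AKN}; see~\cite{BN} for the planar form of the argument. Gaussian surface measures on discriminants were used for topological events in~\cite{BMR}.

Section~\ref{sec:field} collects properties of $H$ and splits $N$ according to the size of the components. In Section~\ref{sec:mean} we prove Theorem~\ref{thm:mean} by comparing the degrees $n$ and $n+1$ one scale at a time. Section~\ref{sec:clt} contains the proof of Theorem~\ref{thm:clt}. The two propositions are proved in Section~\ref{sec:props}, using only Sections~\ref{sec:local}--\ref{sec:sing}.

\section{Properties of the rescaled field}\label{sec:field}

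\subsection{Local estimates}\label{sec:local}
All circles in the next lemma are deterministic and have radius between $10^{-2}$ and $\sqrt n/2$.

\begin{lemma}\label{lem:local}
Let $B$ be a unit cap.
\begin{enumerate}
\item[(a)] All moments of $\sup_B|F|$ and $\|H\|_{C^2(B)}$ are bounded uniformly in $n$, and w.o.p.\ both quantities are at most $\Lambda$.
\item[(b)] W.o.p.\ $B$ contains at most $\Lambda^2$ zeros of $pq$, and a given circular arc of length at most $1$ meets $\Gamma$ in at most $\Lambda^2$ points.
\item[(c)] If $m_B=\inf_{B\cap\Gamma}|\nabla H|$, then $\E[m_B^{-3/2}]\le C$.
\item[(d)] W.o.p.\ $|H|+|\nabla H|\ge e^{-\Lambda}$ on $S_n$. The same holds on a given circle with the tangential derivative in place of $\nabla H$, and $|H|\ge e^{-\Lambda}$ at a given point.
\end{enumerate}
\end{lemma}

\begin{proof}
Centre $B$ at $0$. As $a_{n,k}\le(k!)^{-1/2}$, the supremum of $|f|$ on a fixed disc has Gaussian tails, uniformly in $n$. Cauchy's estimates give (a).

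The variable $H(0)=|\xi_0|^2-|\eta_0|^2$ has a bounded density, so w.o.p.\ $|H(0)|$, $|p(0)|$ and $|q(0)|$ exceed $e^{-\Lambda}$. Jensen's formula now bounds the number of zeros of $pq$. For the arc, rotate it to start at $0$ and parametrise it by Euclidean length as $z(t)$. Its curvature is bounded, so $z$ is entire and bounded by $C$ for $|t|\le6$. Apply Jensen's formula to
\[
p(z(t))\overline{p(z(\bar t))}-q(z(t))\overline{q(z(\bar t))}.
\]
This proves (b).

Given $F(0)$, the two coordinates of $\nabla H(0)$ are independent centred Gaussians of variance $2|F(0)|^2$. Hence, for $\alpha\le1$,
\[
\P[|H(0)|\le\alpha,\ |\nabla H(0)|\le\beta]\le C\beta^2\iint_{\substack{s,t>0\\|s-t|\le\alpha}}\frac{e^{-s-t}}{s+t}\,ds\,dt\le C\alpha\beta^2\log\frac2\alpha .
\]
Let $\eta$ be small and $M=\eta^{-1/20}$. Suppose that $|H|\le\eta^2$ and $|\nabla H|\le\eta$ at some point of $B$, and that the $C^2$ norm of $H$ on the doubled cap is at most $M$. Then $|H|\le CM\eta^2$ and $|\nabla H|\le CM\eta$ on a set of area $c\eta^2$. By Markov's inequality and (a), such a point therefore exists with probability at most $C\eta^{7/4}$. This gives (c) and, with $\eta=e^{-\Lambda/2}$, the first claim of (d). On a unit circular arc, the same argument with only the density bound for $H$ gives probability $C\eta^{1/2}$.
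\end{proof}

Part (d) has the following standard consequence, which we call \emph{stability} (compare~\cite{NS16}). Fix a circle with polynomially many marked points. W.o.p., for every $H'$ with $\|H'-H\|_{C^2}\le e^{-\Lambda^{3/2}}$, the zero sets of $H+t(H'-H)$, $0\le t\le1$, are regular, are transversal to the circle, and avoid the marked points. So $\{H'=0\}$ is obtained from $\Gamma$ by an isotopy of negligible size that preserves the circle and the marked points. If $H'$ is close to $H$ only on a closed cap bounded by the circle, the same holds inside that cap.

\subsection{Approximation by a field of finite range}
We use a version of the white noise truncation of~\cite{MV}. Partition $S_n$ into cells $Q_j$ of diameter at most $1$, so that each unit cap meets at most $C$ cells, and choose $x_j\in Q_j$. By~\eqref{eq:kernel}, the non-negative operators
\[
T_j=\frac{n+1}{\pi n}\int_{Q_j}\langle\cdot,e_y\rangle e_y\,dy
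\]
add up to the identity. We may therefore write $f=\sum_jf^{(j)}$, where the $f^{(j)}$ are independent Gaussian vectors with covariances $T_j\oplus T_j$. Let $F^{(j)}$ be the corresponding normalised fields.

Choose cutoffs $0\le\chi_j\le1$ with bounded $C^2$ norms, equal to $1$ on $B(x_j;\Lambda/2)$ and supported in $B(x_j;\Lambda)$. Put
\[
\widetilde F=\sum_j\chi_jF^{(j)},\qquad \widetilde H=|\widetilde F_1|^2-|\widetilde F_2|^2,\qquad\widetilde\Gamma=\{\widetilde H=0\}.
\]
Then $\widetilde F(y)$ depends only on those $f^{(j)}$ with $\rho(x_j,y)\le\Lambda$, and $\E|\widetilde F_i(y)|^2\le1$.

By~\eqref{eq:kernel}, $\E|F^{(j)}(y)|^2\le Ce^{-\rho(y,Q_j)^2}$. Cauchy's estimates, applied after moving $y$ to $0$, bound the mean $C^2$ norm of $F-\widetilde F$ on a unit cap by $Cne^{-c\Lambda^2}$. Hence, w.o.p.,
\begin{equation}\label{eq:approx}
\big\||F_1|^2-|\widetilde F_1|^2\big\|_{C^2(S_n)}+\big\||F_2|^2-|\widetilde F_2|^2\big\|_{C^2(S_n)}\le e^{-\Lambda^{3/2}},
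\end{equation}
and stability applies to $\widetilde\Gamma$.

\subsection{Singular lemniscates}\label{sec:sing}
The singular pairs form a closed semi-algebraic set. A common zero of $H$ and $\nabla H$ is either a zero of $F$ or a critical point of $\Psi$ on $\Gamma$. A zero of $F$ imposes four real conditions at one point, a degenerate critical point on $\Gamma$ imposes five, and two critical points on $\Gamma$ impose six conditions at two points. For $n\ge3$ the jets involved can be prescribed freely. So the singular pairs outside $\Sigma$ have real codimension at least two.

Near one of its points, $\Sigma$ is the zero set of a critical value of $H$. Thus a unit normal $\nu$ is given, for $h=(h_1,h_2)\in\cH^2$, by
\begin{equation}\label{eq:normal}
\nu\cdot h=\frac{\Re\big(\overline{F_1(y)}\hat h_1(y)-\overline{F_2(y)}\hat h_2(y)\big)}{|F(y)|}=\frac{\partial_hH(y)}{2|F(y)|}.
\end{equation}
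On one side of $\Sigma$ the figure eight is replaced by a single oval close to it. On the other side it is replaced by two ovals close to its lobes.

\begin{lemma}\label{lem:rice}
Let $f_t=\mathsf A_tf$, where $\mathsf A_t$ is a smooth family of invertible affine maps indexed by a compact interval. Let $\varphi_t$ be the density of $f_t$, and write $\dot f_t=\mathsf V_t(f_t)$. Almost surely $f_t$ is singular at finitely many times only, at which it crosses $\Sigma$ transversally. For Borel $g\ge0$,
\[
\E\sum_{t:\,f_t\in\Sigma}g(t,f_t)=\int\!\!\int_\Sigma g(t,\cdot)\,|\nu\cdot\mathsf V_t|\,\frac{\varphi_t}{\varphi}\,d\mu\,dt .
\]
\end{lemma}

\begin{proof}
The identity is the area formula for the map $(t,h)\mapsto\mathsf A_t^{-1}h$, $h\in\Sigma$. The points where $\nu\cdot\mathsf V_t=0$ have a null image, and so do the singular pairs outside $\Sigma$. Finiteness follows by compactness.
\end{proof}

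\begin{lemma}\label{lem:palm}
Under $\mu$, the pair $(y,u)=(y,|F(y)|)$ has intensity
\[
\frac4\pi\Big(1-\frac1n\Big)u^2e^{-u^2}\,du\,dy .
\]
Given $y$, the projection of $f$ onto the pairs vanishing to third order at $y$ is a standard Gaussian vector, independent of the complementary projection. The second moment of the latter is at most $C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rice} to $f_t=(e^tp,q)$. The crossing times are the values of $-\log|\Psi|$ at the critical points of $\Psi$, and by~\eqref{eq:normal} the normal speed is $|F(y)|/2$. Thus $\frac12|F(y)|\,d\mu$ is the density, at the level $\log|\Psi(y)|=0$, of the intensity of critical points.

The critical points are the zeros of $\mathcal W=p'q-pq'$, and
\[
\mathcal W(0)=\xi_1\eta_0-\xi_0\eta_1,\qquad\mathcal W'(0)=2a_{n,2}(\xi_2\eta_0-\xi_0\eta_2).
\]
By the Kac--Rice formula~\cite[Chapter~6]{AW}, their intensity at $y=0$ is obtained as follows. Given $F(0)$, restrict $(\xi_1,\eta_1)$ to be a standard Gaussian vector on the complex line through $F(0)$, and weight the resulting law by $|\mathcal W'(0)|^2/(\pi|F(0)|^2)$.

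The weight is a bounded multiple of the squared modulus of a unit linear functional of $(\xi_2,\eta_2)$. Its conditional mean is $2(1-1/n)/\pi$. Hence the coefficients of index at least $3$ are unaffected, and $F(0)$ remains a standard Gaussian vector. In particular $|F(0)|$ has density $2u^3e^{-u^2}$ and is independent of $\log|\Psi(0)|$, whose density at $0$ is $1/2$. Dividing by $u/2$ gives the lemma.
\end{proof}

\subsection{Decomposition by scales}
Let $s$ run over the powers of two with $1\le s\le\diam S_n$. Let $\psi_s$ be the piecewise linear partition of unity on $[0,\diam S_n]$ in which $\psi_1=1$ on $[0,2]$, $\psi_1=0$ beyond $4$, and, for $s\ge2$, $\psi_s$ is the hat function on $[s,4s]$ with peak at $2s$. For a non-empty compact set $\gamma$ put
\[
w_{s,x}(\gamma)=\psi_s(\diam\gamma)\,\frac{(s-\rho(x,\gamma))_+}{\int_{S_n}(s-\rho(x',\gamma))_+\,dx'},\qquad X_s(x)=\sum_\gamma w_{s,x}(\gamma),
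\]
where the sum is over the components of $\Gamma$. Then
\begin{equation}\label{eq:decomp}
N=\sum_s\int_{S_n}X_s(x)\,dx .
\end{equation}
When $\diam\gamma\le5s$, the denominator is comparable to $s^3$ and is $Cs^2$-Lipschitz for the Hausdorff distance. Therefore $w_{s,x}$ is bounded by $Cs^{-2}$, is $Cs^{-3}$-Lipschitz, and vanishes unless $\gamma\subset B(x;5s)$.

Let $\cC_s(x)$ be the set of components contained in $B(x;6s)$ that have diameter larger than $s/2$; the last condition is dropped if $s=1$. W.o.p., for all $s$ and $x$,
\begin{equation}\label{eq:Xbound}
|\cC_s(x)|\lesssim1,\qquad X_s(x)\lesssim s^{-2}.
\end{equation}
For $s\ge2$ this follows from Proposition~\ref{prop:cross}. For $s=1$ it follows from Lemma~\ref{lem:local}(b), because by the maximum principle the nodal domain just inside an oval contains a zero of $pq$.

Define $\widetilde X_s(x)$ in the same way from $\widetilde\Gamma$, and truncate it at twice the deterministic bound in~\eqref{eq:Xbound}. It depends only on $\widetilde H$ in $B(x;6s)$. By stability, w.o.p.\ it differs from $X_s(x)$ by a negligible amount, for all $s$ and $x$.

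\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

\subsection{Changing the degree}
Fix $1\le s\le n^{1/3}$ and put
\[
\vartheta=s^2/n^2,\qquad R=100(s+\Lambda),\qquad K=\lceil\Lambda R^2\rceil\lesssim s^2 .
\]
Let $b_k=\log(a_{n+1,k}/a_{n,k})$ for $k\le K$, and $b_k=0$ otherwise. For $0\le t\le1$, obtain $f_t$ from $f$ by multiplying the coefficients of $z^k$ by $e^{tb_k}$. Let $\varphi_t,F_t,H_t$ be its density and its associated fields. We realise the model of degree $n+1$ with the same variables $\xi_k,\eta_k$, and mark its functionals by a superscript.

\begin{lemma}\label{lem:degree}
\leavevmode
\begin{enumerate}
\item[(a)] The total variation distance between the laws of $f_1$ and $f$ is $\lesssim s^5/n^2$. W.o.p.\ $\varphi_t(f_t)\le2\varphi(f_t)$ for all $t$.
\item[(b)] W.o.p., for all scales $s'\le s$ and all $x\in B(0;R/2)$,
\[
|X^{(n+1)}_{s'}(x)-X_{s'}(x;f_1)|\lesssim\vartheta/s'^2 .
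\]
\item[(c)] W.o.p., for all $t$ and all zeros $y\in B(0;R)$ of $H_t$,
\[
|\dot H_t(y)|\lesssim\vartheta\big(s|\nabla H_t(y)|+|F_t(y)|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_0=0$ and, for $k<K$,
\[
b_{k+1}-b_k=\frac12\log\Big(1+\frac{k}{(n+1)(n-k)}\Big).
\]
In this range, therefore, $b_k$ and its first and second differences are $O(k^2/n^2)$, $O(k/n^2)$ and $O(1/n^2)$ respectively.

(a) With $\omega_k=|\xi_k|^2+|\eta_k|^2$,
\[
\log\frac{\varphi_t(f_t)}{\varphi(f_t)}=2t\sum_kb_k(\omega_k-2)+O\Big(\sum_kb_k^2\omega_k\Big).
\]
Here $\sum_kb_k^2\lesssim s^{10}/n^4\le n^{-2/3}$. By Bernstein's inequality, w.o.p.\ the right-hand side is $\lesssim s^5/n^2$ in absolute value for all $t$. Both claims follow.

(b) The pair $f_1$ and the pair of degree $n+1$ differ only in the coefficients of index $k>K$. Since $K\ge\Lambda R^2$, w.o.p.\ their difference on $|z|\le2R$ is at most
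\[
C\Lambda\sum_{k>K}\frac{(2R)^k}{\sqrt{k!}}\le e^{-K}.
\]
By stability in degree $n+1$, the relevant components of the two lemniscates correspond and lie at a negligible distance from each other. On the same disc the metrics of $S_n$ and $S_{n+1}$ differ by a factor $1+O(R^2/n^2)$. This changes each weight $w_{s',x}$ by $\lesssim\vartheta/s'^2$, and~\eqref{eq:Xbound} bounds the number of components involved.

(c) The numbers $a_{n,k}^2|y|^{2k}(1+|y|^2/n)^{-n}$ form a binomial distribution whose mean is at most $|y|^2\le CR^2$. Let $k_0$ be an integer within distance $2$ of this mean. Write
\[
b_k=\alpha+\beta k+r_k,\qquad r_{k_0}=r_{k_0+1}=0 .
\]
Then $\alpha,\beta$ are real, $|\beta|\le CR^2/n^2$, and $|r_k|\le C(k-k_0)^2/n^2$ for all $k$. For $k>K$ the last bound uses $k\ge2k_0$. Thus
\[
\dot f_t=\alpha f_t+\beta zf_t'+g,
\]
where, by the bound on the fourth central moment of the binomial distribution, $\hat g(y)$ is Gaussian with variance at most $CR^4/n^4$. A union bound over a polynomially fine net of triples $(t,y,k_0)$ shows that w.o.p.\ $|\hat g(y)|\lesssim\vartheta$ for all of them, and hence between the points of the net as well.

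At a zero of $H_t$, the term $\alpha f_t$ does not contribute to $\dot H_t$. The term $\beta zf_t'$ generates a dilation and contributes at most $C|\beta y||\nabla H_t|\lesssim\vartheta s|\nabla H_t|$. The last term contributes at most $2|F_t||\hat g|$.
\end{proof}

\subsection{The contribution of one scale}

\begin{lemma}\label{lem:scale}
For every scale $s\le n^{1/3}$,
\[
\big|\E[X_s^{(n+1)}(0)]-\E[X_s(0)]\big|\lesssim s^{5/4}/n^2 .
\]
\end{lemma}

\begin{proof}
The claimed bound is $\vartheta s^{-3/4}$. By Lemma~\ref{lem:degree}(b), it suffices to bound the expected variation of $t\mapsto X_s(0;f_t)$ on the event $\mathcal G$ where the w.o.p.\ statements of Lemma~\ref{lem:degree}(a) and (c) hold. This function jumps at the finitely many times when $f_t\in\Sigma$, and it is locally Lipschitz in between.

\emph{The continuous part.} The ovals move with normal speed $|\dot H_t|/|\nabla H_t|$. So on $\mathcal G$ the derivative is $\lesssim\vartheta s^{-3}\,\Xi(f_t)$, where
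\[
\Xi(f)=\sum_{\gamma\in\cC_s(0)}\Big(s+\sup_\gamma\frac{|F|}{|\nabla H|}\Big)\le|\cC_s(0)|\Big(s+\sum_B\frac{\sup_B|F|}{m_B}\Big).
\]
Here $B$ runs over $O(s^2)$ unit caps covering $B(0;6s)$. By~\eqref{eq:Xbound} and Lemma~\ref{lem:local}(a),(c), we have $\E[\Xi(f)]\lesssim s^2$. The event where~\eqref{eq:Xbound} fails is handled by H\"older's inequality and the bound $|\cC_s(0)|\le n$. Since $\E[\ind_{\mathcal G}\Xi(f_t)]\le2\E[\Xi(f)]$, the continuous part contributes $\lesssim\vartheta/s$.

\emph{The jumps.} At a node with lobes $\gamma_1,\gamma_2$, the jump has size
\[
|w_{s,0}(\gamma_1\cup\gamma_2)-w_{s,0}(\gamma_1)-w_{s,0}(\gamma_2)|\le Cs^{-2}\min\Big(1,\frac{1+\lambda}s\Big).
\]
Indeed, if $s\ge2$ and $\lambda<s$, then the smaller lobe has weight zero and the larger one is within Hausdorff distance $\lambda$ of the union. In the other cases the bound is trivial. The jump vanishes unless $y\in B(0;5s)$.

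At a node $\nabla H_t=0$, so~\eqref{eq:normal} and Lemma~\ref{lem:degree}(c) give $|\nu\cdot\dot f_t|\lesssim\vartheta$ on $\mathcal G$. By Lemma~\ref{lem:rice}, the expected sum of the jumps on $\mathcal G$ is
\[
\lesssim\frac{\vartheta}{s^3}\int_0^s\mu\{y\in B(0;5s),\ 1+\lambda>r\}\,dr\lesssim\vartheta s^{-3/4}.
\]
The last step uses Proposition~\ref{prop:four} for $r\ge2$ and Lemma~\ref{lem:palm} for $r<2$.
\end{proof}

\subsection{Summing over the scales}
By~\eqref{eq:decomp} and rotation invariance,
\[
\frac{\E[N_n]}{\pi n}=\sum_s\E[X_s(0)].
\]
Let $n\le m\le2n$ and $S=n^{4/13}$. By~\eqref{eq:Xbound}, the scales $s>S$ contribute $\lesssim S^{-2}$ in degrees $n$ and $m$. For the other scales we apply Lemma~\ref{lem:scale} in all intermediate degrees. This gives
\[
\Big|\frac{\E[N_m]}m-\frac{\E[N_n]}n\Big|\lesssim\frac{S^{5/4}}n+\frac1{S^2}=2n^{-8/13}.
\]
Summing along $n,2n,4n,\dots$ and identifying the limit by~\eqref{eq:KW} proves Theorem~\ref{thm:mean}.\qed

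\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

\subsection{A sum with many ranges of dependence}\label{sec:sum}
For each scale $s$, partition $S_n$ into $O(n/s^2)$ cells of diameter at most $s$, so that each cap of radius $s$ meets at most $C$ of them. Index the cells $Q_\alpha$ of all scales by $\alpha$, and let $s_\alpha$ be the scale of $Q_\alpha$. Put
\[
U_\alpha=\int_{Q_\alpha}\big(\widetilde X_{s_\alpha}(x)-\E[\widetilde X_{s_\alpha}(x)]\big)\,dx .
\]
Then $|U_\alpha|\lesssim1$ surely, and w.o.p.\ $N-\E[N]-\sum_\alpha U_\alpha$ is negligible.

Write $\alpha\sim\alpha'$ if $\rho(Q_\alpha,Q_{\alpha'})\le6(s_\alpha+s_{\alpha'})+2\Lambda$. The variable $U_\alpha$ is independent of the family $\{U_{\alpha'}:\alpha'\not\sim\alpha\}$. The number of indices $\alpha'\sim\alpha$ of scale $s'$ is $\lesssim1+s_\alpha^2/s'^2$.

In particular, the variables of a single scale split into $\lesssim1$ families of independent variables. By Hoeffding's inequality, a sum of $m$ given variables of one scale is $\lesssim\sqrt m$ in absolute value, both w.o.p.\ and in $L^2$. Consequently, w.o.p.\ and in $L^2$,
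\begin{equation}\label{eq:sums}
\Big|\sum_{\alpha:\,s_\alpha=s}U_\alpha\Big|\lesssim\frac{\sqrt n}s,\qquad\sum_{s'}\Big|\sum_{\alpha'\sim\alpha,\ s_{\alpha'}=s'}U_{\alpha'}\Big|\lesssim s_\alpha .
\end{equation}
The first bound and Theorem~\ref{thm:mean} give~\eqref{eq:conc}.

\subsection{Convergence of the variance}
Let $S=n^{1/8}$ and $X=\sum_{s\le S}X_s$. By~\eqref{eq:sums},
\[
\Big|\frac{\Var N}{\pi n}-v(n)\Big|\lesssim\frac1S,\qquad v(n):=\frac1{\pi n}\Var\int_{S_n}X\,dx=\int_{S_n}\Cov(X(0),X(x))\,dx .
\]
Comparison with $\widetilde X_s$ shows that the last integrand is negligible outside the disc $|x|\le20(S+\Lambda)$. Since $X\lesssim1$ w.o.p., Lemma~\ref{lem:degree}(a),(b) show that the integrand changes by $\lesssim S^5/n^2$ when the degree increases by one and $S$ is kept fixed. The area element changes by a factor $1+O((S+\Lambda)^2/n^2)$. Thus $|v(n+1)-v(n)|\lesssim S^7/n^2$.

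The same holds, with the same $S$, in all degrees between $n$ and $2n$. So, for $n\le m\le2n$,
\[
\Big|\frac{\Var N_m}m-\frac{\Var N_n}n\Big|\lesssim\frac{S^7}n+\frac1S=2n^{-1/8}.
\]
Summing along $n,2n,4n,\dots$ proves~\eqref{eq:var} with some $\sigma\ge0$.

\subsection{Positivity of the variance}
In this subsection $K$ is a fixed integer, and $P$ denotes the projection onto polynomials of degree less than $K$, applied to both members of a pair. Put $\phi=\E[N\mid Pf]-\E[N]$. The next two lemmas show that $\sigma>0$.

\begin{lemma}
We have $\Var N\ge(n+1)K^{-2}\,\E[\phi^2]$.
\end{lemma}

\begin{proof}
The function $\phi$ is centred and even in $f$, so its Hermite expansion starts at order two. For a unitary operator $\mathsf U$ from the action of $SU(2)$, it follows that
\[
|\E[\phi(f)\phi(\mathsf Uf)]|\le\|P\mathsf UP\|^2\,\E[\phi^2].
\]
By Schur's orthogonality relations, the squared modulus of each matrix entry of $\mathsf U$ has Haar mean $1/(n+1)$. So the mean of $\|P\mathsf UP\|^2$ is at most $K^2/(n+1)$. The Haar average $\bar\phi$ of $\phi\circ\mathsf U$ therefore satisfies $\E[\bar\phi^2]\le K^2\E[\phi^2]/(n+1)$. Since $N$ is invariant,
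\[
\E[\phi^2]=\Cov(N,\phi)=\Cov(N,\bar\phi),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}
There are $K$ and $c>0$ such that $\E[\phi^2]\ge c$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\mathbf v=(1,0)\in\cH^2$. At a point of $\Sigma$, let $\Theta$ be $|\nu\cdot\mathbf v|$ times the jump $\pm1$ that $N$ makes when $\Sigma$ is crossed in the direction $\mathbf v$. By~\eqref{eq:kernel} and~\eqref{eq:normal}, $|\Theta|\le e^{-\rho(0,y)^2/2}$. For a bounded Lipschitz function $g$, integration by parts on the lines parallel to $\mathbf v$ gives
\[
\int_\Sigma g\,\Theta\,d\mu=\E\big[N\,(2g\Re\xi_0-\partial_{\mathbf v}g)\big].
\]
The expression in parentheses has mean zero. If $g$ depends only on $Pf$, we deduce that
\begin{equation}\label{eq:ibp}
\Big|\int_\Sigma g\,\Theta\,d\mu\Big|\le C\big(\|g\|_\infty+\|\partial_{\mathbf v}g\|_\infty\big)\sqrt{\E[\phi^2]} .
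\end{equation}

We construct $g$ near Bernoulli's lemniscate $f^*=(z^2-1,1)$. Let $\|f\|_*$ be the maximum of $|p|$ and $|q|$ on $|z|\le3$. Let $\mathcal U$ be the ball $\|f-f^*\|_*<3\delta$, where $\delta$ is a small absolute constant. For $f\in\mathcal U$, the function $\Psi$ has a single critical point $z_f$ in $|z|\le2$, and $z_f$ is close to $0$. Put $\ell(f)=\log|\Psi(z_f)|$.

The derivative of $\ell$ in the direction $(h_1,h_2)$ is $\Re(h_1/p-h_2/q)(z_f)$. So $\ell$ is $3$-Lipschitz for $\|\cdot\|_*$. Its derivative is at most $-1/2$ in the direction $\mathbf v$, and also in each direction
\[
\mathbf v_y=\big((1-z/y)^3,\,0\big),\qquad|y|>2 .
\]
For $f\in\mathcal U$ the lemniscate avoids $|z|=2$. Inside this circle it has two ovals if $\ell>0$ and one oval if $\ell<0$. Hence $\Theta=-|\nu\cdot\mathbf v|$ at the points of $\Sigma\cap\mathcal U$ with $|y|\le2$.

Let $0\le\chi\le1$ be a $\|\cdot\|_*$-Lipschitz function which equals $1$ when $\|f-f^*\|_*\le2\delta$ and vanishes outside $\mathcal U$. For $0<\eta<1$ put
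\[
g_\eta=\chi\cdot(1-|\ell|/\eta)_+ .
\]

\emph{Nodes with $|y|\le2$.} If $\|f-f^*\|_*\le\delta/10$, then the segment $f+t\mathbf v$, $|t|\le\delta$, crosses $\{\ell=0\}$ within $\{\chi=1\}$. This event has probability bounded below uniformly in $n$. Indeed, finitely many coefficients can be prescribed approximately, and the remaining series is small with probability close to $1$. On $\mathcal U$ we have $\varphi(f-t\mathbf v)\le C\varphi(f)$. So Lemma~\ref{lem:rice} gives
\[
-\int_{|y|\le2}g_\eta\Theta\,d\mu=\int_{|y|\le2}\chi\,|\nu\cdot\mathbf v|\,d\mu\ge c_0>0,
\]
where $c_0$ depends on neither $n$ nor $\eta$.

\emph{Nodes with $|y|>2$.} The vector $\mathbf v_y$ vanishes to third order at $y$, and $1\le\|\mathbf v_y\|\le C$. By Lemma~\ref{lem:palm}, given $y$, the real coordinate of $f$ along $\mathbf v_y$ is independent of the other coordinates and has a bounded density. The set $\mathcal U$ is convex, so on each line parallel to $\mathbf v_y$ the condition $g_\eta\ne0$ confines this coordinate to an interval of length $C\eta$. Therefore
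\[
\int_{|y|>2}g_\eta|\Theta|\,d\mu\le C\eta\int_{S_n}e^{-\rho(0,y)^2/2}\,dy\le C\eta .
\]
Fix $\eta$ so that this is at most $c_0/4$.

Finally, by Lemma~\ref{lem:palm}, each $\xi_k$ and $\eta_k$ has a bounded conditional first moment given $y$. Hence
\[
\int_\Sigma|g_\eta(f)-g_\eta(Pf)|\,|\Theta|\,d\mu\le\frac C\eta\sum_{k\ge K}\frac{3^k}{\sqrt{k!}}\le\frac{c_0}4
\]
for a sufficiently large fixed $K$. For $g=g_\eta\circ P$, the left-hand side of~\eqref{eq:ibp} is thus at least $c_0/2$, which proves the lemma.
\end{proof}

\subsection{Normal approximation}
We use Stein's method. Sums with several ranges of dependence were treated in this way by Fischer~\cite{Fis}; we give a direct argument for the Kolmogorov distance.

Divide all the $U_\alpha$ by the standard deviation of their sum, which is asymptotic to $\sigma\sqrt n$, and keep the same notation. Put
\[
W=\sum_\alpha U_\alpha,\qquad V_\alpha=\sum_{\alpha'\sim\alpha}U_{\alpha'},\qquad T=\sum_\alpha U_\alpha V_\alpha,
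\]
so that $\E[T]=1$. By~\eqref{eq:sums}, there is $\beta=n^{-1/2+o(1)}$ such that $|U_\alpha|\le\beta$ and, w.o.p., $|V_\alpha|\le\beta s_\alpha$.

We first claim that $\Var T\lesssim1/n$. Assigning each pair of indices to its larger scale, write
\[
T=\sum_s\sum_{\alpha:\,s_\alpha=s}U_\alpha\Big(\sum_{\alpha'\sim\alpha,\ s_{\alpha'}=s}U_{\alpha'}+2\sum_{\alpha'\sim\alpha,\ s_{\alpha'}<s}U_{\alpha'}\Big).
\]
For fixed $s$ there are $O(n/s^2)$ terms, each of $L^2$ norm $\lesssim s/n$. Each term is determined by those $f^{(j)}$ with $x_j$ within distance $C(s+\Lambda)$ of $Q_\alpha$, so it is correlated with $\lesssim1$ of the others. The claim follows.

Let $\kappa=\sup_t|\P[W\le t]-\Phi(t)|$ and $\eta>0$. Let $h$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\eta,\infty)$, and be linear in between. The equation
\[
g'(w)-wg(w)=h(w)-\int h\,d\Phi
\]
has a solution with $|g|,|g'|\le2$; see~\cite[Lemma~2.4]{CGS}. From the equation,
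\[
|g'(w+t)-g'(w)|\le2|t|(1+|w|)+\min(1,|t|/\eta)\,\ind_{\{|w-z|\le\eta+|t|\}}.
\]
Since $U_\alpha$ is centred and independent of $W-V_\alpha$,
\begin{multline*}
\E[h(W)]-\int h\,d\Phi=\E[g'(W)(1-T)]\\
+\sum_\alpha\E\big[U_\alpha\big(V_\alpha g'(W)-g(W)+g(W-V_\alpha)\big)\big].
\end{multline*}
We have $\P[|W-z|\le a]\le a+2\kappa$ for all $a>0$. So, up to a negligible error, a term of scale $s$ in the last sum is at most
\[
\beta^2s\Big(4\beta s+\min\Big(1,\frac{\beta s}\eta\Big)(\eta+\beta s+2\kappa)\Big)\le C\beta^3s^2\Big(1+\frac\kappa\eta\Big)
\]
in absolute value. There are $O(n/s^2)$ terms of each scale, and $O(\log n)$ scales. Taking the supremum over $z$, we obtain
\[
\kappa\le\eta+2\sqrt{\Var T}+\theta\,(1+\kappa/\eta),\qquad\theta=Cn\beta^3\log n=n^{-1/2+o(1)}.
\]
The choice $\eta=2\theta$ gives $\kappa\lesssim n^{-1/2}$. W.o.p.\ the standardised $N$ differs from $W$ by a negligible amount, and the upper bound in~\eqref{eq:BE} follows.

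For the lower bound, $N$ is an integer-valued variable with variance $O(n)$. By Chebyshev's inequality it has an atom of mass at least $cn^{-1/2}$, whereas $\Phi$ is continuous. Theorem~\ref{thm:clt} is proved.\qed

\section{Proof of Propositions~\ref{prop:cross} and~\ref{prop:four}: controlling the large components}\label{sec:props}

\subsection{Crossings of annuli: Proof of Proposition~\ref{prop:cross}}
Let $D$ be a given closed cap. Almost surely $\Gamma\cap D$ consists of ovals and of disjoint \emph{chords}, that is, simple arcs meeting $\partial D$ exactly at their ends. Let $I,J$ be given disjoint closed arcs of $\partial D$. A chord \emph{separates} $I$ from $J$ if it has one end in each component of $\partial D\setminus(I\cup J)$. Let $d(I,J)$ be the number of such chords.

\begin{lemma}\label{lem:tree}
If no chord in a given subfamily separates $I$ from $J$, then some path in $D$ joins $I$ to $J$ and avoids that subfamily.
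\end{lemma}

\begin{proof}
The regions into which the subfamily cuts $D$ are the vertices of a tree, whose edges are the chords. The regions meeting $I$ form a subtree, and so do the regions meeting $J$. If these subtrees were disjoint, an edge between them would be a separating chord.
\end{proof}

We use the van den Berg--Kesten--Reimer inequality~\cite{BK,Rei} in the form proved by Arratia, Garibaldi and Hales~\cite{AGH}. Let $E$ be a Borel event for finitely many independent real variables; by Borel isomorphism, random vectors are allowed too. Say that $E$ \emph{occurs $m$ times disjointly} if there are $m$ disjoint sets of indices such that the values of the variables in each set force $E$, whatever the other values. The probability of this is at most $\P[E]^m$.

Put $k=\lceil\log n\rceil$. Fix a small $c_1>0$, so that caps of radius $10c_1\sqrt n$ are Euclidean up to a distortion of $10^{-3}$.

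\begin{lemma}\label{lem:reimer}
Let $D$ have radius $r$, where $1\le r\le c_1\sqrt n$. Divide $\partial D$ into four equal quadrants, and each quadrant into $k$ equal arcs. Among these arcs there are deterministic $I$ and $J$, in opposite quadrants, such that w.o.p.\ $d(I,J)\le\Lambda^7$.
\end{lemma}

\begin{proof}
Call the quadrants $D_1,\dots,D_4$, in cyclic order. A chord from $D_2$ to $D_4$ and a chord from $D_1$ to $D_3$ cannot coexist, and by rotation invariance they exist with the same probability. So $\P[d(D_1,D_3)=0]\ge1/2$. On this event Lemma~\ref{lem:tree} gives a path avoiding all chords from one of the small arcs in $D_1$ to one of those in $D_3$. Hence there are $I$ and $J$ with
\[
\P[d(I,J)=0]\ge\frac1{2k^2}.
\]

Let $E$ be the event that $\widetilde\Gamma\cap D$ has a connected subset meeting the closures of both components of $\partial D\setminus(I\cup J)$. This is a closed event in the independent variables $f^{(j)}$. By stability, $\P[E]\le1-1/(3k^2)$.

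W.o.p.\ every cap of radius $3\Lambda$ meets at most $M=\lceil\Lambda^4\rceil$ chords. Indeed, such a cap lies in a cap of radius $4\Lambda$ centred at a point of a fixed net. A chord meeting the smaller cap either crosses the boundary of the larger one or ends on $\partial D$ inside it, and Lemma~\ref{lem:local}(b) applies to both circles.

The chords separating $I$ from $J$ are linearly ordered. Since $D$ is convex, a shortest segment between two of them meets all the chords in between. So two chords whose ranks differ by at least $M$ are at distance at least $3\Lambda$.

If $d(I,J)\ge mM$, we thus find $m$ separating chords at mutual distances at least $3\Lambda$. By stability, w.o.p.\ the corresponding chords of $\widetilde\Gamma$ are at mutual distances larger than $2\Lambda$. For each of them, the variables $f^{(j)}$ with $x_j$ within distance $\Lambda$ of the chord force $E$. So $E$ occurs $m$ times disjointly. With $m=\lceil\Lambda^2\rceil$, this has probability at most
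\[
\big(1-1/(3k^2)\big)^m\le e^{-c\Lambda},
\]
which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
A \emph{crossing} of the annulus $\{r\le\rho(x,\cdot)\le10r\}$ is a component of its intersection with $\Gamma$ that meets both boundary circles. Let $Z(x,r)$ be the number of crossings. We show that, for given $x$ and $1/32\le r\le c_1\sqrt n$, w.o.p.\ $Z(x,r)\lesssim1$.

This suffices. Given $x$ and $r$ as in the proposition, cover $B(x;100r)$ by $O(1)$ caps $B(x';r')$. Here $r'$ is the largest power of two not exceeding $\min(r/21,c_1\sqrt n)$, and $x'$ is taken from a fixed net. Every set in the family contains a crossing of one of the corresponding annuli, and disjoint sets contain different crossings.

If $r\le k$, then w.o.p.\ $Z(x,r)\le Ck\Lambda^2$ by Lemma~\ref{lem:local}(b). Suppose that $r>k$, and take $(D,I,J)$ from Lemma~\ref{lem:reimer}. The distance $l$ between the midpoints of $I$ and $J$ lies in $[1.4r,2r]$. Consider a regular polygon with centre $x$, side $l$ and vertices $v_1,\dots,v_{20}$, indexed cyclically. Its circumradius lies in $[4r,7r]$, so the convex caps $B(v_i;2.5r)$ lie in the annulus.

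Let $(D^i,I^i,J^i)$ be a rotated copy of $(D,I,J)$ whose two midpoints are $v_i$ and $v_{i+1}$. Then
\[
D^i\subset B(v_i;2.5r),\qquad I^i\cup J^{i-1}\subset B(v_i;r/k).
\]
We claim that
\begin{equation}\label{eq:rec}
Z(x,r)\le\sum_{i=1}^{20}\big(Z(v_i,r/k)+d(I^i,J^i)\big).
\end{equation}
Let $\gamma$ be a crossing. If $\gamma$ meets some $B(v_i;r/k)$, then it contains a crossing counted by $Z(v_i,r/k)$. Suppose that it meets none of these caps, and that for no $i$ does it contain a chord of $D^i$ separating $I^i$ from $J^i$. By Lemma~\ref{lem:tree}, for each $i$ there is a path in $D^i\setminus\gamma$ from $I^i$ to $J^i$. Joining these paths inside the caps $B(v_i;r/k)$ gives a closed curve that avoids $\gamma$. This curve is homotopic in the annulus to the polygon, because its $i$th piece and the $i$th side both lie in $B(v_i;2.5r)$. That is impossible, since $\gamma$ joins the two boundary circles. Different crossings are disjoint, so~\eqref{eq:rec} follows.

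Iterate~\eqref{eq:rec} until the radius is at most $k$, which takes at most $\log n/\log k$ steps. Only $n^{o(1)}$ caps are involved. By Lemma~\ref{lem:reimer}, w.o.p.
\[
Z(x,r)\le C\Lambda^7\,20^{\log n/\log k}=n^{o(1)}.\qedhere
\]
\end{proof}

\subsection{Nodes with two large lobes: Proof of Proposition~\ref{prop:four}}
Let $1\le r\le n^{1/3}$, and let $D$ be the closed cap of radius $2r$ about $0$. Let $Y(f)$ be the number of components of $\{H>0\}\cap D$ that meet $\partial D$. Almost surely $Y\le n+1$, because $H$ has at most $2n$ zeros on $\partial D$.

\begin{lemma}\label{lem:russo}
We have
\[
\int_{\{y\in B(0;r),\ \lambda>4r\}}|F(y)|\,d\mu\le4\,|\Cov(Y,\|p\|^2)|+Cr .
\]
\end{lemma}

\begin{proof}
Let $f_t=(e^tp,q)$ and $L=\log|\Psi|$. The positive set of $f_t$ is $\{L>-t\}$, and it grows with $t$. So $Y(f_t)$ can increase only when a new arc of this set appears on $\partial D$, which happens at a local maximum of $L|_{\partial D}$.

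Suppose that $f_t\in\Sigma$, with $y\in B(0;r)$ and $\lambda>4r$. Both lobes leave $D$, so the four branches at $y$ reach $\partial D$. Almost surely they do so transversally: by rotation invariance and Sard's theorem, tangency is a $\mu$-null event. The branches cut $D$ into four sectors. The two positive components adjacent to $y$ lie in opposite sectors, and both reach $\partial D$. They merge at time $t$, so $Y$ drops by one.

Consequently, the number of such crossing times in $[0,\tau]$ is at most $Y(f)-Y(f_\tau)+M_\tau$. Here $M_\tau$ counts the critical points of $L|_{\partial D}$ with values in $[-\tau,0]$.

Let primes denote derivatives along $\partial D$, and let $x\in\partial D$. Move $x$ to $0$ and expand $\log p-\log q$ to second order. Given $F(x)$ with $|L(x)|\le1$, we find that $L'(x)$ is a centred Gaussian variable whose variance is comparable to $|F(x)|^{-2}$, and that
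\[
\E\big[|L''(x)|\ \big|\ F(x),\,L'(x)=0\big]\le C\big(|F(x)|^{-1}+|F(x)|^{-2}\big).
\]
The variable $L(x)$ has a bounded density and is independent of $|F(x)|$. So for $\tau\le1$ the Kac--Rice formula gives
\[
\E[M_\tau]\le Cr\tau\,\E\big[1+|F(x)|^{-1}\big]\le Cr\tau .
\]
Differentiating the Gaussian density shows that
\[
\frac d{dt}\E[Y(f_t)]\Big|_{t=0}=2\Cov(Y,\|p\|^2).
\]
Now compute the expected number of crossing times by Lemma~\ref{lem:rice}, in which the normal speed is $|F(y)|/2$. Divide by $\tau$, and let $\tau\downarrow0$ using Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:cov}
We have $|\Cov(Y,\|p\|^2)|\lesssim r$.
\end{lemma}

\begin{proof}
Fix a point $b\in\partial D$. Call a chord \emph{positive} if $H>0$ immediately on its side facing away from $b$. Each region cut out by the chords, except the one containing $b$, is adjacent to exactly one chord that separates it from $b$. Hence
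\[
Y=\ind_{\{H(b)>0\}}+\#\{\text{positive chords}\}.
\]
By stability we may replace $H$ by $\widetilde H$ in this formula. By~\eqref{eq:kernel} and~\eqref{eq:approx}, we may also replace $\|p\|^2$ by
\[
G=\frac{n+1}{\pi n}\int_{S_n}|\widetilde F_1|^2\,dx .
\]

For each power of two $s$ with $1\le s\le4r$, divide $\partial D$ into $O(r/s)$ arcs of length at most $s$. Let $Y_{s,i}$ count the positive chords $\gamma$ of $\widetilde\Gamma$ such that $s\le\max(1,\diam\gamma)<2s$ and such that the first end of $\gamma$, going counterclockwise from $b$, lies in the $i$th arc. W.o.p.\ $Y_{s,i}\lesssim1$. This follows from stability together with Proposition~\ref{prop:cross} if $s\ge2$, and with Lemma~\ref{lem:local}(b) if $s=1$. Truncate $Y_{s,i}$ at this bound.

The variable $Y_{s,i}$ is determined by $\widetilde H$ on a cap of radius $4s$. It is therefore independent of the part of $G$ that comes from outside the concentric cap of radius $4s+2\Lambda$. The remaining part of $G$ has variance $\lesssim s^2$, since its integrand has bounded second moment and range of dependence $2\Lambda$. Thus $|\Cov(Y_{s,i},G)|\lesssim s$. In the same way, the indicator contributes $\lesssim1$. Summing over $i$ and over the $O(\log n)$ values of $s$ proves the lemma.
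\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
By rotation invariance, the integral of $|F(y)|$ over $\{y\in E,\ \lambda>4r\}$ is proportional to the area of $E$. So Lemmas~\ref{lem:russo} and~\ref{lem:cov} give, for every unit cap $B$,
\[
\int_{\{y\in B,\ \lambda>4r\}}|F(y)|\,d\mu\lesssim\frac1r .
\]
By Lemma~\ref{lem:palm}, $\mu\{y\in B,\ |F(y)|\le\eta\}\le C\eta^3$. Hence
\[
\mu\{y\in B,\ \lambda>4r\}\lesssim\frac1{\eta r}+\eta^3 ,
\]
and we take $\eta=r^{-1/4}$. This proves the proposition for radii at least $4$. For smaller radii it follows directly from Lemma~\ref{lem:palm}.
\end{proof}

\end{document}
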